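\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cG}{\mathcal{G}}

\title{Greedy exploration of $k$-edge-deficient temporal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Temporal Exploration} problem, an explorer has to visit every vertex of a graph whose edges change over time, and may cross one edge in each time step. A temporal graph is \emph{$k$-edge-deficient} if some spanning tree has at most $k$ edges missing in each snapshot.

Lahtin and Zamaraev proved that such a graph on $n$ vertices can be explored in $O((k\Delta+n)\log k)$ steps, provided that any vertex can reach any other in every window of $\Delta$ steps. Their proof analyses an elimination process on virtual agents and then chooses among the survivors at random.

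We give a short proof that replaces both stages by one greedy rule and one count. It improves the bound to $4(k\Delta+n)$ and yields a deterministic polynomial-time algorithm for all $k$. When every snapshot is connected the bound is $O(kn)$, which is optimal for this class when $k\le n/2$.
\end{abstract}

\section{Introduction}

A temporal graph describes a changing network by a sequence of graphs, called snapshots, on one vertex set. The \emph{Temporal Exploration} problem of Michail and Spirakis~\cite{MS16} asks how quickly an explorer who knows this sequence can visit all $n$ vertices. If the graph is connected and never changes, a depth-first search (DFS) takes fewer than $2n$ steps. If it is only \emph{always-connected}, meaning that each snapshot is connected, the worst case is $\Theta(n^2)$ steps~\cite{MS16,EHK21}.

Much work has gone into finding conditions that rule out this quadratic behaviour. For example, if the largest degree of a vertex over time is $D$ on average, Meintrup~\cite{Mei26} gives an upper bound of $O(nD\log^3(1+n/D))$, close to a lower bound of Carnevale~\cite{Car26}. Small degrees do not guarantee linear time, however: $\Omega(n\log n)$ steps may be needed even when every snapshot is a path~\cite{EHK21}.

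Erlebach and Spooner~\cite{ES22} instead limited the number of absent edges. For always-connected temporal graphs in which each snapshot lacks at most $k$ edges of the underlying graph, they proved an upper bound of $O(kn\log n)$, a lower bound of $\Omega(n\log k)$, and a linear bound for $k=1$. Lahtin and Zamaraev~\cite{LZ26} then obtained $O(nk\log k)$, under weaker assumptions. To our knowledge, theirs is the only earlier proof of a linear bound for every fixed $k$.

In this paper we give a much shorter proof of their theorem. The same argument removes the factor $\log k$ and the use of randomness.

\subsection{Our contribution}

We work in the setting of~\cite{LZ26}, and write $[m]=\{1,\dots,m\}$. A \emph{temporal graph} of \emph{lifetime} $L$ is a sequence $\cG=\langle G_1,\dots,G_L\rangle$ of graphs, its \emph{snapshots}, with a common vertex set. Their union is the \emph{underlying graph}. In time step $s$ the explorer either waits or crosses one edge of $G_s$. An \emph{exploration schedule} from $v$ is a sequence of such actions that starts at $v$ in step $1$ and visits every vertex. All our time bounds include the steps spent waiting.

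We call $\cG$ \emph{$\Delta$-temporally connected} if, in any $\Delta$ consecutive time steps, the explorer can travel from any vertex to any other. A snapshot is \emph{$k$-edge-deficient with respect to} a tree $T$ if it lacks at most $k$ edges of $T$. If this holds for all snapshots and one spanning tree $T$ of the underlying graph, then $\cG$ is \emph{$k$-edge-deficient}. The graphs considered in~\cite{ES22} have this property for every spanning tree. Throughout, $\Delta$, $k$ and $n$ are positive integers.

\begin{restatable}{theorem}{MainBound}\label{th:main}
Suppose that $\cG$ is an $n$-vertex $\Delta$-temporally connected temporal graph in which at least $4(k\Delta+n)$ snapshots are $k$-edge-deficient with respect to a fixed spanning tree $T$ of the underlying graph. Then $\cG$ has an exploration schedule from every vertex, which ends by the time $4(k\Delta+n)$ such snapshots have occurred.
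\end{restatable}

The main theorem of Lahtin and Zamaraev~\cite[Theorem~1.1]{LZ26} requires $\lceil 18k\ln(6k)\rceil(\Delta+\frac nk)$ such snapshots. We require $4k(\Delta+\frac nk)$, so Theorem~\ref{th:main} implies their theorem for all values of the parameters.

The schedule can be computed efficiently. At the cost of a constant factor, this remains true when the tree is not supplied.

\begin{restatable}{theorem}{MainAlg}\label{th:alg}
There is a deterministic polynomial-time algorithm that takes $k$, $\Delta$, an $n$-vertex $\Delta$-temporally connected $k$-edge-deficient temporal graph of lifetime at least $8(2k\Delta+n)$, and a vertex $v$, and returns an exploration schedule from $v$ with at most $8(2k\Delta+n)$ steps.
\end{restatable}

This strengthens \cite[Theorem~1.2]{LZ26}, where the required lifetime is $2\lceil 36k\ln(12k)\rceil(\Delta+\frac n{2k})$ and the algorithm is randomized unless $k$ is constant.

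In an always-connected temporal graph, the set of vertices reachable from a given vertex grows in every step until it contains all vertices. We may therefore take $\Delta=n$ in both theorems.

\begin{corollary}\label{cor:connected}
An $n$-vertex always-connected $k$-edge-deficient temporal graph of sufficiently large lifetime can be explored from every vertex in $4(k+1)n$ steps. A schedule with $O(kn)$ steps can be found deterministically in polynomial time.
\end{corollary}

Section~\ref{sec:lower} shows that the order $kn$ cannot be improved for this class when $k\le n/2$.

\subsection{Proof outline}

The proof of Theorem~\ref{th:main} has three steps.
\begin{enumerate}
\item \textbf{Epochs.} We fix a DFS tour of $T$ and cut the timeline into $4k$ epochs. In each epoch the explorer can go to any position of the tour and then make $\lfloor n/k\rfloor$ attempts to advance along it.
\item \textbf{Greedy choice.} We cover the tour from left to right. Each segment starts at the first uncovered position and is assigned to the unused epoch in which the explorer would get farthest. Thus the epochs need not be chosen in chronological order.
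\item \textbf{Counting in one epoch.} The epoch chosen last was a candidate for every segment. In that epoch, agents started at the left ends of the $4k$ segments would stay in their own segments, so at most $2k$ of them could be blocked at once. The progress of the others shows that the segments are long enough to cover the tour.
\end{enumerate}

The first step is the framework of~\cite{LZ26}. That paper also uses the fact that $k$ missing edges block at most $2k$ agents at distinct positions, and virtual agents on DFS tours already appear in~\cite{ES22}. The rule in the second step comes from fair division. It is the version for chores of the moving-knife procedure of Dubins and Spanier~\cite{DS61} (see, e.g., \cite[Algorithm~2]{WZZ23}), with the epochs as players. Our contribution is to apply this rule to exploration and to notice that it keeps the agents apart by itself.

For comparison, Lahtin and Zamaraev start an agent at every position and repeatedly delete redundant ones. They study the overlaps of circular intervals to show that at most $6k$ agents survive in each epoch. They then form a common refinement of the resulting partitions of the tour, and select one survivor per epoch by a union bound, which costs the factor $\log k$. Lemma~\ref{lem:greedy} below replaces this whole analysis (statements 2.1--2.9 of~\cite{LZ26}). None of our proofs relies on a cited result.

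\section{Exploration bound}\label{sec:bound}

Let $\cG$ and $T$ be as in Theorem~\ref{th:main}. Put
\[
N:=2n-1,\qquad \rho:=4k,\qquad t:=\lfloor n/k\rfloor .
\]
Let $v_1,\dots,v_N$ be a DFS tour of $T$, and write $e_x:=\{v_x,v_{x+1}\}$ for $x\in[N-1]$. The tour contains every vertex, and each edge of $T$ equals $e_x$ for exactly two values of $x$. We call the elements of $[N]$ \emph{positions}.

A time step is \emph{good} if its snapshot is $k$-edge-deficient with respect to $T$. There are at least $4(k\Delta+n)\ge\rho(\Delta+t)$ good steps. Cut the timeline after every $(\Delta+t)$-th good step, and call the first $\rho$ pieces \emph{epochs}. The last $t$ good steps of an epoch are its \emph{running steps}. They all come after the first $\Delta$ time steps of that epoch.

\subsection{Greedy choice of epochs}

For an epoch $j$ and a position $x$, the virtual \emph{agent} $(j,x)$ starts at position $x$. In each running step of epoch $j$, it advances from its current position $z$ to $z+1$ if $z<N$ and $e_z$ is present, and otherwise it waits. Let $f_j(x)\ge x$ be its final position, so that it visits exactly the positions $x,\dots,f_j(x)$.

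Set $y_0:=0$. In rounds $i=1,\dots,\rho$, among the epochs $j$ not chosen before, choose an epoch $j_i$ that maximizes $f_j(y_{i-1}+1)$, and put
\[
y_i:=f_{j_i}(y_{i-1}+1),\qquad I_i:=\{y_{i-1}+1,\dots,y_i\}.
\]
Stop as soon as $y_i=N$. After round $i$, the intervals $I_1,\dots,I_i$ partition $[y_i]$.

\begin{lemma}\label{lem:greedy}
We have $y_r=N$ for some $r\le\rho$.
\end{lemma}

\begin{proof}
Suppose not. Then all $\rho$ rounds take place and $y_\rho<N$. The epoch $j:=j_\rho$ was available in every round, so the greedy choice gives
\[
f_j(y_{i-1}+1)\le y_i\qquad\text{for every } i\in[\rho].
\]
Run the $4k$ agents $(j,y_{i-1}+1)$, $i\in[\rho]$, simultaneously. By this inequality the $i$-th agent never leaves $I_i$, so the agents always occupy distinct positions, all smaller than $N$. In a running step at most $k$ edges of $T$ are missing, and each of them blocks at most two agents. Hence at least $2k$ agents advance, each to a position that no agent has visited before. Counting the starting positions as well, and using $k(t+1)>n$, we get
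\[
y_\rho\ \ge\ 4k+2kt\ >\ 2n\ >\ N,
\]
a contradiction.
\end{proof}

\subsection{Single-agent exploration}

It remains to let the explorer follow the chosen agents.

\MainBound*

\begin{proof}
Take $r$ from Lemma~\ref{lem:greedy}. The explorer goes through the epochs in chronological order and waits in those that were not chosen. In epoch $j_i$, it uses the first $\Delta$ steps to travel to $v_{y_{i-1}+1}$, which is possible by $\Delta$-temporal connectivity. It then copies the agent $(j_i,y_{i-1}+1)$, waiting outside the running steps, and so visits $v_x$ for all $x\in I_i$. The epochs $j_1,\dots,j_r$ are distinct, so these instructions do not conflict. Since $I_1\cup\dots\cup I_r=[N]$, every vertex has been visited by the end of the last epoch, when $\rho(\Delta+t)\le4(k\Delta+n)$ good steps have occurred.
\end{proof}

\section{Computing exploration schedules efficiently}\label{sec:alg}

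We now prove Theorem~\ref{th:alg}. The temporal graph is given by the list of its snapshots.

\subsection{When the spanning tree is given}

\begin{lemma}\label{lem:given}
Given $\cG$, $T$, $k$, $\Delta$ and a start vertex, the schedule of Theorem~\ref{th:main} can be computed deterministically in polynomial time.
\end{lemma}

\begin{proof}
One scan of the snapshots finds the good steps and the epochs. The greedy rule evaluates at most $\rho^2\le L^2$ values $f_j(x)$, each with at most $t\le n$ edge look-ups. To find the route at the start of an epoch, compute successively the sets of vertices reachable in its first $1,\dots,\Delta$ steps. Record for each vertex when and from where it is first reached, and trace these records back from the target.
\end{proof}

\subsection{Finding a suitable spanning tree}

The next lemma and its argument are due to Lahtin and Zamaraev~\cite[Lemma~3.2]{LZ26}. We include the proof for completeness.

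\begin{lemma}\label{lem:tree}
Given a positive integer $q$ and a $k$-edge-deficient temporal graph of lifetime at least $2q$, one can find in polynomial time a spanning tree $T$ of the underlying graph with respect to which at least $q$ of $G_1,\dots,G_{2q}$ are $2k$-edge-deficient.
\end{lemma}

\begin{proof}
Weight each edge of the underlying graph by the number of snapshots among $G_1,\dots,G_{2q}$ that lack it. A spanning tree $S$ then has weight $\sum_{s=1}^{2q}|E(S)\setminus E(G_s)|$. This is at most $2qk$ for a tree witnessing $k$-edge-deficiency, and hence also for a minimum spanning tree $T$. So for $S=T$, at most $q$ of the $2q$ summands exceed $2k$.
\end{proof}

\MainAlg*

\begin{proof}
Compute $T$ by Lemma~\ref{lem:tree} with $q=4(2k\Delta+n)$, and apply Lemma~\ref{lem:given} with $2k$ in place of $k$. The schedule ends by the $q$-th snapshot that is $2k$-edge-deficient with respect to $T$, and hence by step $2q$.
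\end{proof}

\section{Optimality of the bound}\label{sec:lower}

The following example is a small variation on the rotating star of Erlebach, Hoffmann and Kammer~\cite{EHK21}. Carnevale~\cite{Car26} uses a closely related rotating cycle.

\begin{observation}\label{obs:lower}
For $k\le n-3$ there are $n$-vertex always-connected $k$-edge-deficient temporal graphs, of arbitrarily large lifetime, in which every exploration takes at least $(k-1)(n-k)/3$ steps.
\end{observation}

\begin{proof}
Let $m:=n-k$. The snapshot $G_s$ consists of the cycle on $\mathbb{Z}_m$ and $k$ further vertices, the leaves, each joined only to the vertex $2s \bmod m$. Every snapshot is connected. It is also $k$-edge-deficient with respect to the tree obtained from $G_1$ by deleting one edge of the cycle.

Suppose that the explorer departs from a leaf in step $s$ and next enters a leaf in step $s+d$. In the $d-1$ steps in between, it moves along the cycle from $2s$ to $2s+2d$. Thus $2d\equiv a\pmod m$ for some integer $a$ with $|a|<d$. Then $2d-a$ is a positive multiple of $m$ that is smaller than $3d$, so $d>m/3$. Visiting all the leaves requires at least $k-1$ such trips.
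\end{proof}

Together with the trivial lower bound $n-1$, this gives $\Omega(kn)$ for $k\le n/2$ and matches Corollary~\ref{cor:connected}.

\section{Conclusion}

Assigning segments of a DFS tour to epochs greedily proves the theorem of Lahtin and Zamaraev with $4(k\Delta+n)$ snapshots, and the construction is deterministic. With deficiency measured against a spanning tree, as in~\cite{LZ26}, the worst-case exploration time of always-connected $k$-edge-deficient temporal graphs is $\Theta(kn)$ for $k\le n/2$.

The snapshots in Observation~\ref{obs:lower} lack many edges of the underlying graph, so that lower bound does not carry over to the narrower class of Erlebach and Spooner~\cite{ES22}. For their class the worst case lies between $\Omega(n\log k)$ and $O(kn)$, and its exact dependence on $k$ remains open.

\end{document}
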